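# A short proof of the Aleksandrov–Fenchel inequalities for unitary valuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abardia and Wannerer proved Aleksandrov–Fenchel inequalities for $U(n)$-invariant averages of two- and three-dimensional projection volumes. We prove their theorem in its full range, including the sharpness statement, without valuation theory, kinematic formulas, Gårding's theory or a continuity method. We average the classical formula for mixed volumes over a random frame, and the degree-three threshold comes from one fourth-moment computation. We also recover and extend their equality cases.

## 1. Introduction

Equip $\mathbb C^n$ with its real inner product, its complex structure $J$ and the form $\omega(x,y)=\langle Jx,y\rangle$. Let $B$ be the unit ball, $S$ the unit sphere and $du$ the uniform probability measure on $S$. As in [AW], let $k\in\{2,3\}$ and $n\ge k$. The Kähler angle of a real $k$-plane $E$ with orthonormal basis $(b_i)$ is defined by
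$$\cos^2\theta(E)=\sum_{i<j}\omega(b_i,b_j)^2 .$$

For a $U(n)$-invariant probability measure $\rho$ on the real $k$-planes, put
$$\mu(K_1,\dots,K_k)=\int V(K_1|E,\dots,K_k|E)\,d\rho(E),\qquad t=\int\cos^2\theta(E)\,d\rho(E).$$
Here $K|E$ is the orthogonal projection of the convex body $K$, and $V$ is the mixed volume in $E$. We identify $K$ with its support function $h_K$ and extend the symmetric form $\mu$ multilinearly to the space $\mathcal D$ of differences of support functions.

**Theorem 1** (Abardia–Wannerer). *Let $f\in\mathcal D$ and let $L,M$ be convex bodies.*

*(a) If $k=2$ and $t\le\frac{n+1}{2n}$, then*
$$\mu(f,L)^2\ge\mu(f,f)\,\mu(L,L).\tag{1}$$
*If $t>\frac{n+1}{2n}$, then (1) fails for some pair of convex bodies.*

*(b) If $k=3$ and $t\le\frac{3(n+1)}{5n-1}$, then*
$$\mu(f,L,M)^2\ge\mu(f,f,M)\,\mu(L,L,M).\tag{2}$$

When $\rho$ is carried by the planes of angle $\theta$, the form $\mu$ is the polarization of the valuation called $\varphi_\theta$ (for $k=2$) or $\psi_\theta$ (for $k=3$) in [AW]. Convex combinations of measures preserve the bounds on $t$, and the inequalities are homogeneous in $\mu$. So Theorem 1 contains all of [AW, Theorem 1.1], including the statements about convex cones.

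### Previous work

To my knowledge, the proof in [AW] is the only one in the literature. In degree three it has four stages.

1. It expands $\psi_\theta$ in a basis of unitary valuations, using theorems of Alesker and Klain and the kinematic formula of Bernig and Fu [BF].
2. It computes the associated differential operator from normal cycles and Rumin differentials of invariant forms.
3. It proves a pointwise inequality by diagonalizing a Hessian of size $2n-2$ and applying Gårding's theory of hyperbolic polynomials.
4. It runs the Hilbert–Aleksandrov continuity method. This needs the kernel of the operator, its spectrum for the ball, and the continuous dependence of its eigenvalues on the bodies.

For ordinary mixed volumes, Shenfeld and van Handel [SvH] later replaced the continuity method by a short Bochner argument. Their idea shortens stage 4 but leaves stages 1–3 in place. Recent extensions of the Aleksandrov–Fenchel inequality [BO, BOS] treat other families of functionals.

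### What is new

Stages 1 and 2 are unnecessary. Written as an average over frames, the integrand of $\mu$ is a mean of $2\times2$ determinants, which makes ellipticity immediate (Section 2). Stage 3 then reduces to comparing two Cauchy–Binet weights (Section 4). For stage 4 we use the idea of [SvH] and give the whole argument (Section 5). Degree two is read off from spherical harmonics. These also appear in [AW], but here no deformation argument follows them.

Section 6, which is not needed for Theorem 1, gives a short proof of a stronger form of the equality theorem of [AW].

### Tools

For $f\in C^\infty(S)$, let $D^2f=\nabla^2f+fI$. At $u\in S$ this is the Hessian of the 1-homogeneous extension of $f$, restricted to $u^\perp$. Call $K$ *regular* if $h_K$ is smooth and $D^2h_K>0$. Regular bodies are dense, and every smooth $h$ with $D^2h>0$ is the support function of one. In particular $C^\infty(S)\subset\mathcal D$. By continuity of mixed volumes, it suffices to prove (1) and (2) for smooth $f$ and regular $L,M$.

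We use three textbook facts. No form of the Aleksandrov–Fenchel or Brunn–Minkowski inequality is assumed.

**(F1)** For regular bodies in $\mathbb R^2$ and $\mathbb R^3$ respectively,
$$V(K,L)=\tfrac12\int_{S^1}h_K\,D^2h_L,\qquad V(K,L,M)=\tfrac13\int_{S^2}h_K\det(D^2h_L,D^2h_M).$$
The integrals use length and area, and $\det(\cdot,\cdot)$ is the polarization of the $2\times2$ determinant. See [Sch, Ch. 5] or [SvH, §2.1].

**(F2)** $L^2(S;\mathbb C)$ is the orthogonal sum of the spaces $\mathcal H_{a,b}$ of harmonic polynomials of degree $a$ in $z$ and $b$ in $\bar z$. The spherical Laplacian $\Delta$ acts on $\mathcal H_{a,b}$ as $-(a+b)(a+b+2n-2)$. See [Ru, Ch. 12] for the decomposition.

**(F3)** Let $\nu$ be a smooth positive density on a closed manifold. A second-order elliptic operator with smooth coefficients that is symmetric in $L^2(\nu)$ has an orthonormal basis of smooth eigenfunctions [LM, Theorem III.5.8].

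We also use the following standard observation.

**Lemma 2.** *Let $Q$ be a symmetric bilinear form that is negative semidefinite on the kernel of a linear functional $\ell$. If $Q(y,y)>0$, then $Q(x,y)^2\ge Q(x,x)Q(y,y)$ for all $x$.*

*Proof.* We have $\ell(y)\ne0$, so the polynomial $r\mapsto Q(x+ry,x+ry)$ takes a nonpositive value. Its leading coefficient is positive, so its discriminant is nonnegative. ∎

## 2. Averaging over frames

Choose $E$ according to $\rho$, and then choose a uniformly random orthonormal basis $(u,v)$ or $(u,v,w)$ of $E$. The law of this frame is invariant under $U(n)$ and under permutations of its vectors. In particular $u$ is uniform on $S$.

Write $\mathbb E_u$ for the expectation given the first vector $u$. Concretely, move the random frame by a uniformly random unitary map that sends its first vector to the prescribed point $u$. The family $(\mathbb E_u)$ is $U(n)$-equivariant, and $\mathbb E_u$ agrees with the unconditional expectation on $U(n)$-invariant functions of the frame.

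Put
$$s=t\quad(k=2),\qquad s=t/3\quad(k=3).$$
By permutation symmetry,
$$\mathbb E_u\,\omega(x,y)^2=s\quad\text{for any two distinct vectors }x,y\text{ of the frame}.\tag{3}$$

Split $u^\perp=\mathbb RJu\oplus W$, where $W$ is a complex subspace of complex dimension $m=n-1$. The stabilizer $U(W)$ of $u$ preserves $\mathbb E_u$. It contains $-I_W$ and is transitive on the unit sphere of $W$. Since $\mathbb E_u\langle v,Ju\rangle^2=s$, every symmetric form $X$ on $u^\perp$ satisfies
$$\mathbb E_u\,X(v,v)=s\,X(Ju,Ju)+\frac{1-s}{2m}\operatorname{tr}(X|_W).\tag{4}$$

Define $Pf(u)=\mathbb E_u\,D^2f(u)(v,v)$. For $k=3$, also define the quadratic form
$$q_u(X)=\mathbb E_u\big[X(v,v)X(w,w)-X(v,w)^2\big],$$
and write $q_u(X,Y)$ for its polarization. By equivariance, $q_u$ depends smoothly on $u$.

The support function of $K|E$ is the restriction of $h_K$ to $E$. Averaging (F1) over $E$ therefore gives, for smooth functions,
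$$\mu(f,g)=\pi\int f\,Pg\,du\qquad(k=2),\tag{5}$$
$$\mu(f,g,h)=\frac{4\pi}{3}\int f\,q_u(D^2g,D^2h)\,du\qquad(k=3).\tag{6}$$

## 3. Degree two

Let $Zf(u)=\frac{d}{dr}\big|_{r=0}f(e^{ir}u)$. Since $e^{ir}u$ traces a great circle, $D^2f(Ju,Ju)=Z^2f+f$. So (4) reads
$$P=1+sZ^2+\frac{1-s}{2m}(\Delta-Z^2).$$
On $\mathcal H_{a,b}$ we have $Z=i(a-b)$, so $P$ acts there as the scalar
$$\lambda_{a,b}=1-s(a-b)^2-(1-s)\Big(a+b+\frac{2ab}{m}\Big).\tag{7}$$
If $a\ne b$, then $\lambda_{a,b}\le1-s-(1-s)=0$. If $a=b\ge1$, then
$$\lambda_{a,a}\le\lambda_{1,1}=\frac{2ns-(n+1)}{m}.$$

*Proof of Theorem 1(a).* If $s\le\frac{n+1}{2n}$, then only $\lambda_{0,0}$ is positive. By (5), $\mu(f,f)\le0$ whenever $\int f\,du=0$, and Lemma 2 gives (1).

If $s>\frac{n+1}{2n}$, take $f=\operatorname{Re}(z_1\bar z_2)\in\mathcal H_{1,1}$. For small $\varepsilon>0$, the function $1+\varepsilon f$ is the support function of a body $K$. Then $\mu(K,B)=\mu(B,B)=\pi$, whereas
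$$\mu(K,K)=\pi+\pi\varepsilon^2\lambda_{1,1}\int f^2\,du>\pi .$$
So (1) fails for $K$ and $B$. ∎

## 4. The pointwise inequality

Let $k=3$, fix $u$, and write $q=q_u$. We identify symmetric forms with self-adjoint operators.

**Lemma 3.** *If $s\le\frac{n+1}{5n-1}$ and $\operatorname{tr}(X|_W)=0$, then $q(X)\le0$.*

*Proof.* Put
$$c(x,y)=\mathbb E_u\big(\langle v,x\rangle\langle w,y\rangle-\langle v,y\rangle\langle w,x\rangle\big)^2\ge0 .$$
If a form $Y$ has an orthonormal eigenbasis $(b_i)$ with eigenvalues $(\eta_i)$, the Cauchy–Binet formula gives
$$q(Y)=\sum_{i<j}c(b_i,b_j)\,\eta_i\eta_j .\tag{8}$$
Call an orthonormal basis of $u^\perp$ *adapted* if it has the form $Ju,e_1,Je_1,\dots,e_m,Je_m$. By $U(W)$-invariance, the weights in (8) then take three values, which do not depend on the adapted basis:

- $\alpha$ on the pairs containing $Ju$;
- $\beta$ on the $m$ pairs $\{e_j,Je_j\}$;
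- $\gamma$ on the remaining $2m(m-1)$ pairs.

*Step 1: it suffices to show $\beta\le2\gamma$.* Let $C=X|_W$ and $C_\pm=\frac12(C\mp JCJ)$. Then $C_+$ commutes with $J$ and $C_-$ anticommutes with $J$. Relative to $\mathbb RJu\oplus W$, write
$$X=X_++X_-+X_p=\begin{pmatrix}x_0&0\\0&C_+\end{pmatrix}+\begin{pmatrix}0&0\\0&C_-\end{pmatrix}+\begin{pmatrix}0&p^{T}\\p&0\end{pmatrix}.$$
The element $-I_W$ of $U(W)$ fixes $X_\pm$ and negates $X_p$. The element $J|_W$ fixes $X_+$ and negates $X_-$. As $q$ is invariant, the three summands are $q$-orthogonal. Directly from the definitions, $q(X_p)=-c(Ju,p)\le0$.

If $e$ is an eigenvector of $C_\pm$ with eigenvalue $\eta$, then $Je$ is one with eigenvalue $\pm\eta$. Hence each of $X_\pm$ is diagonal in some adapted basis. Let the eigenvalues on $e_j,Je_j$ be $x_j,x_j$ for $X_+$, and $y_j,-y_j$ for $X_-$. The trace condition says $\sum_{j=1}^m x_j=0$, so the terms containing $\alpha$ cancel in both cases. With indices running from $1$ to $m$, (8) gives
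$$q(X_-)=-\beta\sum_j y_j^2,\qquad q(X_+)=\beta\sum_j x_j^2+4\gamma\sum_{i<j}x_ix_j=(\beta-2\gamma)\sum_j x_j^2 .$$
Thus $q(X)\le0$ if $\beta\le2\gamma$.

*Step 2: computing the weights.* Let $v',w'$ be the projections of $v,w$ to $W$. Then $\omega(v',w')=\omega(v,w)$, and their Gram determinant is
$$G=|v'|^2|w'|^2-\langle v',w'\rangle^2=1-\omega(u,v)^2-\omega(u,w)^2 .$$
Applying (8) to the orthogonal projection onto $W$ and using (3), we get
$$m\beta+2m(m-1)\gamma=\mathbb E_u\,G=1-2s.\tag{9}$$

For every unit vector $e\in W$,
$$\beta=c(e,Je)=\mathbb E_u\big(\langle Jv',e\rangle\langle w',e\rangle-\langle v',e\rangle\langle Jw',e\rangle\big)^2 .$$
Average this over $e$. On the unit sphere of $\mathbb R^{2m}$, the mean of $\prod_{i=1}^4\langle a_i,e\rangle$ is
$$\frac{\langle a_1,a_2\rangle\langle a_3,a_4\rangle+\langle a_1,a_3\rangle\langle a_2,a_4\rangle+\langle a_1,a_4\rangle\langle a_2,a_3\rangle}{2m(2m+2)} .$$
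Each of the two squared terms contributes $|v'|^2|w'|^2+2\omega(v,w)^2$ to the numerator. The cross term contributes $2\omega(v,w)^2-2\langle v',w'\rangle^2$. Therefore
$$\beta=\frac{\mathbb E_u[\,2G+6\,\omega(v,w)^2\,]}{4mn}=\frac{1+s}{2mn}.$$
Together with (9), this gives
$$m(m-1)(2\gamma-\beta)=1-2s-m^2\beta=\frac{n+1-(5n-1)s}{2n}\ge0 .$$
Since $m\ge2$, we conclude that $\beta\le2\gamma$. ∎

## 5. Degree three

*Proof of Theorem 1(b).* The hypothesis says $s\le\frac{n+1}{5n-1}$. We may assume $s>0$. Indeed, if $s=0$, replace $\rho$ by $(1-\varepsilon)\rho+\varepsilon\rho_0$, where $\rho_0$ is the invariant probability measure on planes of angle $0$, and let $\varepsilon\to0$.

For positive semidefinite $2\times2$ matrices we have $\det(X,Y)\ge0$ and $\det(X,I)=\frac12\operatorname{tr}X$. So if $X\ge0$, $X\ne0$ and $Y\ge\delta I>0$ on $u^\perp$, then (4) gives
$$q_u(X,Y)\ge\delta\,q_u(X,I)=\delta\,\mathbb E_uX(v,v)>0.\tag{10}$$

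Translate the regular body $M$ so that $h=h_M>0$, and abbreviate $[f,g]=q_u(D^2f,D^2g)$. By (10), $[h,h]>0$. Lemmas 2 and 3 then give
$$[f,h]^2\ge[f,f]\,[h,h]\quad\text{at every point of }S.\tag{11}$$
By (6), the integral $\int f_1[f_2,f_3]\,du$ is symmetric in all three functions.

Following [SvH], put
$$Af=\frac{h\,[f,h]}{[h,h]},\qquad d\nu=\frac{[h,h]}{h}\,du,\qquad\text{so that}\qquad\langle f,Ag\rangle_\nu=\frac{3}{4\pi}\,\mu(f,g,M).$$
Thus $A$ is symmetric in $L^2(\nu)$. It is elliptic, by (10) with $X$ of rank one. Its eigenvalues are controlled by two relations.

First, by symmetry and (11),
$$\langle f,Af\rangle_\nu=\int h\,[f,f]\,du\le\int\frac{h\,[f,h]^2}{[h,h]}\,du=\|Af\|_\nu^2 .\tag{12}$$

Second, write $f=gh$. The product rule gives
$$D^2(g^2h)-2g\,D^2(gh)+g^2D^2h=2h\,dg\otimes dg .$$
Apply $\int h\,q_u(\,\cdot\,,D^2h)\,du$ to this identity. By symmetry, the first and third terms both become $\int g^2h\,[h,h]\,du=\|f\|_\nu^2$. Hence
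$$\|f\|_\nu^2-\langle f,Af\rangle_\nu=\int h^2\,q_u(dg\otimes dg,D^2h)\,du .\tag{13}$$
By (10), the right side is positive unless $f$ is a multiple of $h$.

Now let $Af=\lambda f$, where $f$ is smooth and not a multiple of $h$. Then (12) gives $\lambda\le\lambda^2$ and (13) gives $\lambda<1$. So $\lambda\le0$.

Let $(f_i)$ be the eigenbasis from (F3), with eigenvalues $\lambda_i$. For every smooth $f$ with $\langle f,h\rangle_\nu=0$, we obtain
$$\frac{3}{4\pi}\,\mu(f,f,M)=\sum_i\lambda_i\langle f,f_i\rangle_\nu^2\le0 .$$
Since $\mu(L,L,M)>0$ for regular bodies, Lemma 2 gives (2). ∎

## 6. Equality cases

**Theorem 4.** *Let $t$ be in the range where Theorem 1 asserts (1) or (2). Assume $\mu(L,L)>0$ or $\mu(L,L,M)>0$, respectively.*

*(a) Let $k=2$. For $t<\frac{n+1}{2n}$, equality holds in (1) if and only if $f-ch_L$ is linear for some $c\in\mathbb R$. For $t=\frac{n+1}{2n}$, the condition is instead $f-ch_L\in\mathcal H_{1,0}\oplus\mathcal H_{0,1}\oplus\mathcal H_{1,1}$.*

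*(b) Let $k=3$ and $M=M'+\varepsilon B$ for some convex body $M'$ and $\varepsilon>0$. Then equality holds in (2) if and only if $f-ch_L$ is linear for some $c\in\mathbb R$.*

This contains [AW, Theorem 1.2]. There, (b) is proved for $M\in C^{2,\alpha}_+$, and the two endpoints of the range are covered only when $M$ is a ball. Here both endpoints are included, and every $C^2_+$ body is allowed, since it has a small ball as a summand. Varying the reference body, as we do below, is a device from the classical equality problem [Sch, §7.6].

*Proof.* Let $Q$ be $\mu(\cdot,\cdot)$ or $\mu(\cdot,\cdot,M)$ on $\mathcal D$. Choose $c$ so that $g=f-ch_L$ satisfies $Q(g,L)=0$. Equality then means $Q(g,g)=0$. By Theorem 1, $Q$ is negative semidefinite on the $Q$-orthogonal complement of $h_L$. By Cauchy–Schwarz on that complement, equality is equivalent to $Q(g,\cdot)=0$.

(a) By approximation, (5) and (6) remain valid when the undifferentiated function lies in $\mathcal D$. So $Q(g,\cdot)=0$ exactly when $g$ is orthogonal to every $\mathcal H_{a,b}$ with $\lambda_{a,b}\ne0$. By (7), $\lambda_{a,b}=0$ exactly when $a+b=1$, or when $a=b=1$ and $s=\frac{n+1}{2n}$.

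(b) Suppose $\mu(g,\cdot,M)=0$. For $|r|<\varepsilon$, let $M_r=M'+(\varepsilon+r)B$, so that $h_{M_r}=h_M+r$. By (2),
$$0=\mu(g,M,M_r)^2\ge\mu(g,g,M_r)\,\mu(M,M,M_r)=r\,\mu(g,g,B)\,\mu(M,M,M_r).$$
The last factor is positive and $r$ can have either sign, so $\mu(g,g,B)=0$. Also $\mu(g,M,B)=0$ and $\mu(M,M,B)>0$. The first paragraph, with $(M,B)$ in place of $(L,M)$, now gives $\mu(g,\cdot,B)=0$.

Since $q_u(D^2\phi,I)=P\phi$, this means $\int g\,P\phi\,du=0$ for every smooth $\phi$. Here $s\le\frac13<\frac{n+1}{2n}$, so $g$ is linear as in (a). The converse follows from translation invariance. ∎

## References

[AW] J. Abardia and T. Wannerer, *Aleksandrov–Fenchel inequalities for unitary valuations of degree 2 and 3*, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1402.6827.

[BF] A. Bernig and J. H. G. Fu, *Hermitian integral geometry*, Ann. of Math. 173 (2011), 907–945.

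[BO] L. Brauner and O. Ortega-Moreno, *Hyperbolicity beyond convexity in the Alexandrov–Fenchel inequality*, arXiv:2610.08746.

[BOS] L. Brauner, O. Ortega-Moreno and F. E. Schuster, *Radon transforms of projection functions and Aleksandrov–Fenchel inequalities*, arXiv:2610.18268.

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[Ru] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.

[SvH] Y. Shenfeld and R. van Handel, *Mixed volumes and the Bochner method*, Proc. Amer. Math. Soc. 147 (2019); arXiv:1811.08710.
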